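\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\sphere{\mathbb{S}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\dist{\mathcal{C}^{-\infty}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\re{\operatorname{Re}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\End{\operatorname{End}}
\newcommand\supp{\operatorname{supp}}
\newcommand\pol{\operatorname{pol}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\Sol{\mathrm{Sol}}
\newcommand\past{\mathrm{past}}
\newcommand\future{\mathrm{future}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
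\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bP{\mathbf{P}}
\newcommand\sM{\mathsf{M}}
\newcommand\sV{\mathsf{V}}
\newcommand\tX{\tilde X}
\newcommand\tP{\tilde P}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Scattering on linked spaces for all spectral parameters]{Resonances and scattering matrices of linked asymptotically hyperbolic and de Sitter spaces for all spectral parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasy computed the scattering matrix of an asymptotically de Sitter space capped by two asymptotically hyperbolic spaces, for functions and for spectral parameters outside $\imath\ZZ$. We treat all complex parameters and sections of vector bundles. We find the exact multiplicities of the poles of the global inverse, decide when they are also those of the scattering matrix, and give the product formula at the integer points. We also show intrinsically that the scattering matrix is an entire antidiagonal family of elliptic Fourier integral operators plus a smoothing family with finite rank poles.
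\end{abstract}

\maketitle

\section{Introduction}

After a conjugation, the spectral family of the Laplacian on an even asymptotically hyperbolic space continues across the conformal boundary, where it becomes a Klein--Gordon operator on an asymptotically de Sitter space. This is the basis of Vasy's approach \cite{V-Kerr,V-AH} to the resolvent constructed by Mazzeo and Melrose \cite{MM} and Guillarmou \cite{G-mero}. In \cite{V-link} Vasy studied the closed manifold
$$
\tX=\overline{X_+}\cup\overline{X_0}\cup\overline{X_-}
$$
obtained by attaching asymptotically hyperbolic caps $X_\pm$ to the two ends $Y_\pm$ of an $n$-dimensional asymptotically de Sitter space $X_0$. It carries a family $\tP_\sigma$, the Mellin transform of the wave operator of a homogeneous Lorentzian metric on $\RR^+\times\tX$. If $\mu$ defines $Y_+\cup Y_-$, the null solutions of interest have leading singularities $a^+(\mu+\imath0)^{\imath\sigma}+a^-(\mu-\imath0)^{\imath\sigma}$. The global scattering matrix $\cS_{\tX}(\sigma)$ sends the pair $(a^+,a^-)$ at $Y_+$ to the pair at $Y_-$.

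Let $G_\past(\sigma)$ be the inverse of $\tP_\sigma$ which produces solutions smooth at $Y_+$; it is denoted by $\tP_{\sigma,\past}^{-1}$ in \cite{V-link}. The main theorem of that paper says that if $\sigma\notin\imath\ZZ$ is not a pole of $G_\past$, then
\begin{equation}\label{eq:Vasy}
\cS_{\tX}(\sigma)=\sM_\sigma^{-1}
\begin{bmatrix}\Id&0\\0&\cS_{X_-}(-\sigma)\end{bmatrix}\cS_{X_0}(\sigma)
\begin{bmatrix}\Id&0\\0&\cS_{X_+}(\sigma)\end{bmatrix}\sM_\sigma,\quad
\sM_\sigma=\begin{bmatrix}e^{-\pi\sigma}&e^{\pi\sigma}\\1&1\end{bmatrix},
\end{equation}
and that this is an elliptic Fourier integral operator of order $0$. Here $\cS_{X_\pm}$ and $\cS_{X_0}$ are the scattering matrices of the three pieces. It is also shown there that outside $\imath\ZZ$ the poles of $G_\past$ are, as a set, those of the resolvents $\cR_{X_+}(\sigma)$ and $\cR_{X_-}(-\sigma)$.

The argument excludes $\imath\ZZ$, where the factors in \eqref{eq:Vasy} degenerate. These points matter: for four-dimensional Minkowski space they contain all the poles. Moreover, the Fourier integral property is deduced from the scalar results of Joshi and S\'a Barreto \cite{JSB} and Vasy \cite{V-dS} on the factors. An intrinsic proof on $\tX$, and the extension to differential forms, are left open in \cite{V-link}. In this paper we settle all three points.

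We allow $\tP_\sigma$ to be coupled to any complex vector bundle with a connection and a potential. This includes the Hodge d'Alembertian of $\RR^+\times\tX$; see Section~\ref{sec:setting}. Write $\pol(T;\sigma)$ for the multiplicity of $\sigma$ as a pole of a family $T$, and put
$$
m_\pm(\sigma)=\pol(\cR_{X_\pm};\sigma),\quad m_\past(\sigma)=\pol(G_\past;\sigma),\quad m_\future(\sigma)=\pol(G_\future;\sigma),
$$
where $G_\future$ is defined by exchanging the two ends. At $\sigma=\pm\imath k$, with $k\geq0$ an integer, solutions on the three pieces have a logarithmic term. We let $\cS_{X_0}(\sigma)$ act on the two free coefficients of the expansion. The coefficient of the logarithm is given by an elliptic differential operator $L_{k,\pm}$ of order $2k$ on $Y_\pm$, with $L_{0,\pm}=\Id$. For functions this is a multiple of the operator of Graham and Zworski \cite{GZ}, which is a GJMS operator in the Poincar\'e--Einstein case. The Dirichlet-to-Neumann map of $X_\pm$ is denoted by $N_{k,\pm}$. Finally, the two halves of the characteristic set over $X_0$ define canonical transformations $\kappa^\pm:T^*Y_+\setminus0\to T^*Y_-\setminus0$.

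\begin{thm}\label{thm:main}
(See Theorems~\ref{thm:mult}, \ref{thm:integer}, \ref{thm:FIO} and \ref{thm:S-poles}.)
\begin{enumerate}
\item For every $\sigma\in\Cx$,
$$
m_\past(\sigma)=m_+(\sigma)+m_-(-\sigma)+
\begin{cases}\dim\Ker L_{k,+},&\sigma=-\imath k,\ k=1,2,\dots,\\
\dim\Ker L_{k,-},&\sigma=\imath k,\ k=1,2,\dots,\\
0,&\text{otherwise.}\end{cases}
$$
\item The family $\cS_{\tX}$ is meromorphic on $\Cx$, is regular wherever $G_\past$ is, and
$$
\cS_{\tX}(\sigma)=\begin{bmatrix}0&F^-(\sigma)\\F^+(\sigma)&0\end{bmatrix}+K(\sigma).
$$
Here $K$ is a meromorphic family of smoothing operators with finite rank poles. The families $F^\pm$ are entire and do not depend on the caps. For every $\sigma\in\Cx$, $F^\pm(\sigma)$ is an elliptic Fourier integral operator of order $0$ associated with the graph of $\kappa^\pm$, with principal symbol \eqref{eq:symbol}.
\item Suppose that $\sigma\in\imath\ZZ$ is not a pole of $G_\past$, and let $\sM=\left[\begin{smallmatrix}1&1\\ \imath\pi&-\imath\pi\end{smallmatrix}\right]$. According as $\sigma=-\imath k$ or $\sigma=\imath k$, with $k\geq0$,
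\begin{align}
\cS_{\tX}(-\imath k)&=\sM^{-1}\begin{bmatrix}L_{k,-}&0\\-N_{k,-}&\Id\end{bmatrix}\cS_{X_0}(-\imath k)\begin{bmatrix}L_{k,+}&0\\-N_{k,+}&\Id\end{bmatrix}^{-1}\sM,\label{eq:int-lower}\\
\cS_{\tX}(\imath k)&=\sM^{-1}\begin{bmatrix}\Id&0\\N_{k,-}&L_{k,-}\end{bmatrix}^{-1}\cS_{X_0}(\imath k)\begin{bmatrix}\Id&0\\N_{k,+}&L_{k,+}\end{bmatrix}\sM.\label{eq:int-upper}
\end{align}
All the operators and inverses in the relevant formula exist.
\item For every $\sigma\in\Cx$ there is an integer $c(\sigma)\geq0$ such that
$$
\pol(\cS_{\tX};\sigma)=m_\past(\sigma)-c(\sigma),\qquad \pol(\cS_{\tX}^{-1};\sigma)=m_\future(\sigma)-c(\sigma).
$$
It vanishes if and only if neither $\tP_\sigma$ nor its transpose has a non-zero null solution which is smooth on all of $\tX$.
\end{enumerate}
\end{thm}

The extra term in (i) is the one by which Guillarmou \cite{G-poles} found that scattering poles differ from resonances on an asymptotically hyperbolic space. Our proof is independent of his and needs no condition on the point spectrum. That integer parameters allow additional states, supported on $Y_\pm$, is known from the work of Baskin, Vasy and Wunsch \cite{BVW}, and from explicit computations of Baskin \cite{B-explicit} and of Hintz and Xie \cite{HX}.

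For (ii) we follow the strategy of Melrose and Zworski \cite{MZ}: we construct the Poisson operator and then read off the scattering matrix. Our construction is Hadamard's (see \cite{Fr}), applied to light cones with vertex on $Y_\pm$. These cones are smooth hypersurfaces of $\tX$ near the vertex, and no integer exceptions arise. Other parametrices on asymptotically de Sitter spaces are in \cite{V-dS,B-param}. Vasy and Wrochna \cite{VW} used symbols at the radial sets as asymptotic data, with a pairing formula of the kind we use, and showed that each datum belongs to one half of the characteristic set. This is the wave front set counterpart of the antidiagonal form in (ii). Sobolev estimates for de Sitter scattering in a logarithmic case were proved by Cicortas \cite{Ci}.

We keep the geometry of \cite{V-link}, including evenness. Without evenness $\tP_\sigma$ does not have smooth coefficients, and $\cR_{X_\pm}$ does not continue to $\Cx$ with finite rank poles \cite{G-mero}. We make no claim of uniformity as $|\sigma|\to\infty$.

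Section~\ref{sec:Mink} works out the Minkowski model. Section~\ref{sec:setting} sets up the general problem and treats the three pieces, and Section~\ref{sec:poles} proves (i). Section~\ref{sec:Poisson} constructs the Poisson operators, and Section~\ref{sec:S} proves (iii), (ii) and (iv). Throughout,
$$
\nu=n-1\geq1,\qquad z=\imath\sigma.
$$
Subscripts $\pm$ refer to the two ends, and superscripts $\pm$ to the sign of the frequency.

\section{Minkowski space and plane waves}\label{sec:Mink}

The model case shows what to expect; the later proofs do not depend on it. On $\RR_t\times\RR^n_w$ minus the origin, take a smooth positive even function $\rho$, homogeneous of degree one and equal to $|t|+|w|$ near the light cone. Let $\tX=\{\rho=1\}$ and $\mu=(t^2-|w|^2)|_{\tX}$. The null solutions of $\tP_\sigma$ are the restrictions to $\tX$ of the solutions of the wave equation which are homogeneous of degree $z-\nu/2$. Among them are the superpositions of plane waves
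$$
u^\pm=\Gamma(\nu/2-z)\int_{\sphere^\nu}(t-w\cdot\theta\pm\imath0)^{z-\nu/2}a(\theta)\,d\theta,\qquad a\in\CI(\sphere^\nu).
$$
For fixed $\theta$ the integrand is conormal to a smooth hypersurface, which touches each of $Y_+$ and $Y_-$ at one point. By stationary phase, the leading singularity of $u^\pm$ at $Y_+$ is a constant multiple of $a\,\Gamma(-z)(\mu\pm\imath0)^z$. Since $u^\pm(-t,-w)=e^{\pm\imath\pi(z-\nu/2)}u^\mp(t,w)$, we obtain
$$
\cS_{\tX}(\sigma)=\begin{bmatrix}0&e^{\pi\sigma+\imath\pi\nu/2}A\\e^{-\pi\sigma-\imath\pi\nu/2}A&0\end{bmatrix},
$$
where $A$ is pull-back by the antipodal map. This family is entire, and nothing happens to it on $\imath\ZZ$.

On the other hand, $G_\past$ has a pole at $z=\nu/2+j$ for each integer $j\geq0$, because the homogeneous polynomial solutions of degree $j$ are smooth null solutions. So the cancellation described in Theorem~\ref{thm:main}(iv) does occur. When $\nu$ is even, $\HH^n$ has no resonances, and these poles come entirely from the last term in Theorem~\ref{thm:main}(i). Indeed, $L_{k,+}$ acts on spherical harmonics of degree $l$ by a fixed multiple of
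$$
\prod_{i=1}^k(l+\nu/2+i-1)(l+\nu/2-i).
$$
For $k=\nu/2+j$ its kernel consists of the harmonics of degree at most $j$. This space has the same dimension as the space of polynomial solutions of degree $j$.

\section{The global operator and the constituent spaces}\label{sec:setting}

We take the linked space in the form constructed in \cite[Section~3]{V-link}. Thus $\tX$ is a closed manifold, and $\mu\in\CI(\tX)$ vanishes simply on $Y=Y_+\sqcup Y_-$. We have $\{\mu>0\}=X_+\sqcup X_-$ with $\pa X_\pm=Y_\pm$, and $X_0=\{\mu<0\}$. Put $x=|\mu|^{1/2}$. Smoothness up to $Y$ refers to the variable $\mu$ unless we say otherwise. The metric $g$ on $\tX\setminus Y$ is Riemannian on $X_\pm$ and Lorentzian on $X_0$. In a collar of $Y$,
$$
g=\frac{d\mu^2}{4\mu^2}+\frac{h(\mu)}{\mu},
$$
with $h(\mu)$ a smooth family of Riemannian metrics on $Y$. Every null geodesic of $X_0$ is assumed to join $Y_+$ to $Y_-$. Then $X_0$ is globally hyperbolic, and for small $\ep>0$ the part of $\{\mu=-\ep\}$ near either end is a Cauchy surface \cite{V-dS}.

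Let $E\to\tX$ be a complex vector bundle with a connection $\nabla$, not necessarily unitary, and let $V\in\CI(\tX;\End E)$. We omit bundles from the notation for spaces of sections. With $\Delta_g=-\operatorname{tr}_g\nabla^2$, set
$$
P_\sigma=-\Delta_g+\mu V+\sigma^2+\nu^2/4,\qquad
\tP_\sigma=\mu^{-1}x^{z-\nu/2}P_\sigma x^{\nu/2-z}.
$$
The \emph{scalar case}, in which $E=\tX\times\Cx$, $\nabla=d$ and $V=0$, is that of \cite{V-link}. Trivialize $E$ along the $\mu$-lines of the collar by parallel transport, and let $\gamma=\pa_\mu\log\sqrt{\det h}$. Then
\begin{equation}\label{eq:collar}
\tP_\sigma=4\mu\pa_\mu^2+4(1-z)\pa_\mu+\gamma\,(4\mu\pa_\mu+\nu-2z)-\Delta_{h(\mu)}+V,
\end{equation}
so $\tP_\sigma$ has smooth coefficients on $\tX$. Away from $Y$,
\begin{equation}\label{eq:flip}
x^{-2z}\tP_\sigma x^{2z}=\tP_{-\sigma}.
\end{equation}

All pairings $\langle\cdot,\cdot\rangle$ are bilinear. On $Y$ we use the density $dh(0)$. On $\tX$ we use $2x^{\nu+2}|dg|$, which is $|d\mu|\,dh(\mu)$ in the collar. The transpose $\tP_\sigma^\dagger$ of $\tP_\sigma$ is then the operator built from the dual data $(E^*,\nabla^*,V^t)$ with parameter $-\sigma$. A dagger on any object denotes the corresponding object for the family $\tP^\dagger_\sigma$.

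\begin{rem}
Natural wave operators on tensors belong to this class. The metric on $\RR^+_\rho\times\tX$ is the cone metric $\operatorname{sgn}(\mu)(dr^2-r^2g)$, where $r=x\rho$. So $T=\rho\pa_\rho$ satisfies $\tilde\nabla T=\Id$, and the curvature vanishes when contracted with $T$. Hence each tensor bundle, with its Levi-Civita connection, is the pull-back of a bundle with connection $(E,\nabla)$ on $\tX$. The Weitzenb\"ock term, multiplied by $\rho^2$, descends to a potential $V$. For the Hodge d'Alembertian one obtains the operator of \cite{V-forms}, up to a shift of $\sigma$ and the choice of trivialization. Its constituents are the coupled systems on $\Lambda^p\oplus\Lambda^{p-1}$ described there.
\end{rem}

We first describe the formal solutions at $Y$. An index $j$ on a function smooth up to $Y$ denotes its $j$th Taylor coefficient in $\mu$. By \eqref{eq:collar}, the coefficient of $\mu^{j-1}$ in $\tP_\sigma\sum u_l\mu^l$ is
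\begin{equation}\label{eq:recursion}
4j(j-z)u_j+\sum_{l<j}D_{jl}(z)u_l,\qquad j\geq1.
\end{equation}
Here the $D_{jl}$ are differential operators on $Y$ of order at most two, and $D_{j,j-1}+\Delta_{h(0)}$ has order zero. Together with \eqref{eq:flip}, this shows that for $z\notin\ZZ$ the formal null solutions on either side of $Y$ are
\begin{equation}\label{eq:form-generic}
|\mu|^z\alpha+\beta,
\end{equation}
with $\alpha,\beta$ smooth. They are parametrized by the \emph{data} $(\alpha_0,\beta_0)$.

Now let $z$ be near an integer $k\geq1$. The vanishing of \eqref{eq:recursion} for $j<k$ determines $u_1,\dots,u_{k-1}$ from $u_0$. The expression with $j=k$ then becomes
\begin{equation}\label{eq:Qk}
4k(k-z)u_k+Q_k(z)u_0,
\end{equation}
where $Q_k(z)$ is holomorphic in $z$ and is a non-zero multiple of $\Delta_{h(0)}^k$ modulo lower order terms. We put $L_k=-Q_k(k)/(4k)$, and write $L_{k,\pm}$ for this operator on $Y_\pm$. It is elliptic and has index zero. At $z=k$ the leading term of $\tP_\sigma(\mu^k\log|\mu|\,\ell)$ is $4k\mu^{k-1}\ell_0$. Thus, using \eqref{eq:flip} for the negative sign, the formal null solutions for $z=\pm k$ are
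\begin{equation}\label{eq:form-integer}
\mu^{\min(z,0)}\big(b+\mu^k\log|\mu|\,\ell\big),
\end{equation}
with $b,\ell$ smooth and $\ell_0=L_kb_0$. They are parametrized by the data $(p,q)=(b_0,b_k)$. For $z=k=0$ they also have the form \eqref{eq:form-integer}. The data are then $(p,q)=(\ell_0,b_0)$, and we put $L_0=\Id$.

The operator $L_k'$ built from $(E^*,\nabla^*,V^t)$ is the transpose of $L_k$. To see this, take formal solutions $u$ and $u'$ of the two problems in $\mu>0$, both with $z=k$. Green's formula and \eqref{eq:collar} show that
$$
\int_Y\mu^{1-k}(\pa_\mu u\cdot u'-u\cdot\pa_\mu u')\,dh(\mu)
$$
is constant modulo $O(\mu^\infty)$. The coefficient of $\log\mu$ in its expansion is $k\langle L_kb_0,b_0'\rangle-k\langle b_0,L_k'b_0'\rangle$, which must therefore vanish.

Let $\Sol_\sigma$ be the space of smooth solutions of $\tP_\sigma u=0$ on $X_0$. In the scalar case the next lemma is due to Vasy \cite{V-dS}.

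\begin{lemma}\label{lemma:dS}
Let $\sigma\in\Cx$. At either end, each $u\in\Sol_\sigma$ has the form \eqref{eq:form-generic} or \eqref{eq:form-integer}. The map sending $u$ to its data at that end is a bijection from $\Sol_\sigma$ onto $\CI(Y_\pm)^2$.
\end{lemma}

\begin{proof}
In the variable $x$, the operator $-\tP_\sigma$ is $\pa_x^2+(1-2z)x^{-1}\pa_x+\Delta_h$ plus first order terms with bounded coefficients. Let $\Lambda$ be an invertible first order elliptic pseudodifferential operator on $Y$ with scalar principal symbol. Let $e_s(x)$ be the usual energy of $\Lambda^su$, which is comparable to $\|\pa_xu\|_{H^s}^2+\|u\|^2_{H^{s+1}}$. If $\tP_\sigma u=f$, then
$$
|e_s'|\leq\big(2|1-2z|\,x^{-1}+C_s\big)e_s+C_s\|f\|_{H^s}^2.
$$
Integrating away from $x=0$ shows that a null solution which vanishes to infinite order is zero. It also shows that if $f$ vanishes to infinite order, then there is a solution which does so too: solve with zero Cauchy data at $x=\ep$ and let $\ep\to0$. Hence each formal solution is the expansion of exactly one element of $\Sol_\sigma$.

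Integrating towards $x=0$ shows that for $u\in\Sol_\sigma$, all tangential derivatives of $u$ and $\mu\pa_\mu u$ are $O(x^{-N})$, with one fixed $N$. The equation reads $\mu\pa_\mu(\mu\pa_\mu-z)u=\mu Bu$, where $B$ is a smooth combination of $\mu\pa_\mu$ and tangential differential operators. Each integration of this as an ordinary differential equation in $\mu$ improves the remainder by one power of $\mu$, up to an arbitrarily small loss. So $u$ has a full expansion, which can be differentiated by virtue of the equation, and which is a formal solution.
\end{proof}

\begin{Def}
For $\sigma\in\Cx$, the operator $\cS_{X_0}(\sigma)$ maps the data at $Y_+$ of an element of $\Sol_\sigma$ to its data at $Y_-$.
\end{Def}

We turn to the caps. Let $U_\pm=\overline{X_\pm}\cup X_0$, which is open in $\tX$. Let $\Omega_\pm\subset U_\pm$ be the union of $\overline{X_\pm}$ and the adjacent collar $\{-\ep\leq\mu\leq0\}$. We use the following result of Vasy's Fredholm theory, in the form given by Zworski \cite[Theorem~2 and Section~4]{Z}. For $s>1/2+\re z$, the map
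\begin{equation}\label{eq:Fredholm}
\tP_\sigma:\{u\in\bar H^s(\Omega_\pm):\tP_0u\in\bar H^{s-1}(\Omega_\pm)\}\to\bar H^{s-1}(\Omega_\pm)
\end{equation}
is Fredholm, and an element $u$ of its domain is smooth if $\tP_\sigma u$ is. Here $\bar H^s$ consists of extendible distributions. The underlying estimates \cite[Section~2]{V-Kerr} hold for systems with scalar principal symbol, and are used for such systems in \cite{V-forms}. The threshold is the scalar one because, by \eqref{eq:collar}, $\nabla$ and $V$ do not contribute to the subprincipal symbol at $N^*Y$.

\begin{prop}\label{prop:cap}
On $\CI(U_\pm)$ the family $\tP_\sigma$ has a two-sided meromorphic inverse $G_\pm(\sigma)$, $\sigma\in\Cx$, with finite rank poles. The poles are the points where $\tP_\sigma$ is not injective. The restriction of $G_\pm f$ to $\overline{X_\pm}$, respectively $\Omega_\pm$, depends only on the restriction of $f$ to the same set. The induced inverse $\bar G_\pm$ on $\CI(\overline{X_\pm})$ gives the continuation of the $L^2$-resolvent $P_\sigma^{-1}$ of $X_\pm$:
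\begin{equation}\label{eq:resolvent}
\cR_{X_\pm}(\sigma)=x^{\nu/2-z}\bar G_\pm(\sigma)x^{z-\nu/2-2}:\dCI(\overline{X_\pm})\to\CI(X_\pm).
\end{equation}
\end{prop}

\begin{proof}
Fix a Hermitian metric and a unitary connection $\nabla^0$ on $E\to\tX$. On $X_\pm$ the form $\nabla-\nabla^0$ is bounded with respect to $g$, so
$$
\re(-P_\sigma v,v)_{L^2(dg)}\geq\tfrac12\|\nabla^0v\|^2+(\re z^2-C)\|v\|^2.
$$
Thus $P_\sigma$ and its transpose are isomorphisms $H^1(X_\pm,g)\to H^{-1}(X_\pm,g)$ for $z$ near $-N$, where $N\geq2$ is a large integer.

Take $z=-N$ and $s=1-N$. An element $u$ of the kernel of \eqref{eq:Fredholm} is smooth, so $x^{\nu/2+N}u\in H^1(X_\pm,g)$. Hence $u=0$ on $X_\pm$, and then on $\Omega_\pm$ by Lemma~\ref{lemma:dS}. An element of the cokernel is a section $w\in H^N$, supported in $\Omega_\pm$, with $\tP^\dagger_\sigma w=0$. By uniqueness for the Cauchy problem, it is supported in $\overline{X_\pm}$. Hardy's inequality gives $x^{\nu/2-N}w\in H^1(X_\pm,g)$, so $w=0$. Thus \eqref{eq:Fredholm} is invertible. It remains so for larger $s$, since its range is closed and contains $\CI(\Omega_\pm)$.

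Analytic Fredholm theory now gives the inverse on $\CI(\Omega_\pm)$. The index is zero, so the poles are the points of non-injectivity. We continue solutions to $U_\pm$ by solving the Cauchy problem, which introduces no poles. For $z$ near $-N$, the assertions about $\overline{X_\pm}$ follow from uniqueness in $H^1(X_\pm,g)$. They extend to all $\sigma$ by meromorphy.
\end{proof}

\section{The poles of the global operator}\label{sec:poles}

Fix $\sigma_0\in\Cx$, and write $\cO(\cF)$ for the germs at $\sigma_0$ of holomorphic functions with values in $\cF$. For a meromorphic family $T$ of operators on $\cF$, we define $\pol(T;\sigma_0)$ as the dimension of the space of principal parts of the germs $Tf$, $f\in\cO(\cF)$. In terms of the Laurent coefficients of $T$, this is the rank of the block Hankel matrix $(T_{-i-j-1})_{i,j\geq0}$. It is therefore unchanged by transposition and by restriction to a dense subspace. If $T$ is the two-sided inverse of a holomorphic family $A:\cF'\to\cF$, then taking the principal part of $Tf$ identifies
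\begin{equation}\label{eq:coker}
\cO(\cF)/A\,\cO(\cF')
\end{equation}
with the space of principal parts. For Fredholm families, $\pol$ is the Gohberg--Sigal multiplicity. For a resolvent and $\sigma_0\neq0$, it is the usual multiplicity of a resonance.

\begin{prop}\label{prop:cap-mult}
If $\sigma_0=-\imath k$ with $k\geq1$ an integer, then
$$
\pol(G_\pm;\sigma_0)=m_\pm(\sigma_0)+\dim\Ker L_{k,\pm}.
$$
For all other $\sigma_0$, $\pol(G_\pm;\sigma_0)=m_\pm(\sigma_0)$. In all cases $\pol(G^\dagger_\pm;\sigma_0)=\pol(G_\pm;-\sigma_0)$.
\end{prop}

\begin{proof}
The most singular coefficient in the principal part of $G_\pm f$ is a smooth null solution on $U_\pm$. By Lemma~\ref{lemma:dS} it cannot vanish on $X_\pm$. Hence $G_\pm$ and $\bar G_\pm$ have the same multiplicity. By \eqref{eq:coker}, it is the dimension of $\cO(\CI)/\tP\,\cO(\CI)$, where the function spaces are now those of $\overline{X_\pm}$. By \eqref{eq:resolvent}, the image of $\cO(\dCI)$ in this quotient has dimension $m_\pm(\sigma_0)$. So
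\begin{equation}\label{eq:defect}
\pol(G_\pm;\sigma_0)-m_\pm(\sigma_0)=\dim\frac{\cO(\CI)}{\tP\,\cO(\CI)+\cO(\dCI)}.
\end{equation}
Borel's lemma holds with a holomorphic parameter. So the right side is the dimension of the obstruction to solving $\tP_\sigma u=f$ in Taylor series, holomorphically in $\sigma$. By \eqref{eq:recursion} there is no obstruction unless $\imath\sigma_0$ is a positive integer $k$.

In that case, solving the first $k-1$ equations turns the $k$th into
$$
4k(k-z)u_k(z)+Q_k(z)u_0(z)=r(z).
$$
Here $r$ is determined by $f$ and can be any element of $\cO(\CI(Y_\pm))$. This equation has a holomorphic solution $(u_0,u_k)$ exactly when $r(k)$ is in the range of $Q_k(k)$. The equations with $j>k$ can always be solved. Thus \eqref{eq:defect} equals the dimension of the cokernel of $L_{k,\pm}$, which is also that of its kernel.

Finally, the resolvent and the operator $L_k'$ of the dual data are the transposes of $\cR_{X_\pm}$ and $L_k$. The last assertion follows by applying the first two to the dual data at $-\sigma_0$.
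\end{proof}

We now glue the two caps. The transpose $(G_-^\dagger)^t$ is a two-sided inverse of $\tP_\sigma$ on the distributions with compact support in $U_-$. Fix $\chi\in\CI_c(U_+)$ equal to $1$ near $\overline{X_+}$, and for $f\in\CI(\tX)$ set
\begin{equation}\label{eq:Gpast}
G_\past f=\chi G_+f+(G_-^\dagger)^t\big(f-\tP_\sigma\chi G_+f\big).
\end{equation}
The expression in the last parentheses is in $\CI_c(U_-)$. The distribution $u=G_\past f$ is meromorphic in $\sigma$, solves $\tP_\sigma u=f$, and is smooth near $\overline{X_+}$. By hyperbolic and elliptic regularity it is smooth off $Y_-$, and so $u|_{U_+}=G_+f$.

If $G_+$ and $G_-^\dagger$ are regular at $\sigma$, it is the only solution which is smooth off $Y_-$. Indeed, a null solution of this kind vanishes on $U_+$, so it has compact support in $U_-$, so it is zero. Consequently \eqref{eq:Gpast} is the restriction to $\CI(\tX)$ of the inverse on variable order Sobolev spaces used in \cite{V-link}. By density, the two have the same multiplicities. Exchanging the ends defines $G_\future$.

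\begin{thm}\label{thm:mult}
For every $\sigma_0\in\Cx$,
$$
m_\past(\sigma_0)=\pol(G_+;\sigma_0)+\pol(G_-;-\sigma_0).
$$
Hence the formula of Theorem~\ref{thm:main}(i) holds.
\end{thm}

\begin{proof}
If $f$ vanishes near $\overline{X_+}$, then so does $G_+f$, which therefore solves a Cauchy problem and is holomorphic. So $G_+f$ and $G_+(\chi f)$ have the same principal part for every $f\in\cO(\CI(U_+))$. It follows that restriction to $U_+$ maps the principal parts of $G_\past$ onto those of $G_+$.

An element of the kernel of this map comes from an $f$ with $G_+f$ holomorphic. By \eqref{eq:Gpast}, it is the principal part of $(G_-^\dagger)^tf'$ for some $f'\in\cO(\CI_c(U_-))$. Conversely, for each such $f'$ the germ $G_+f'$ is holomorphic, and $G_\past f'=(G_-^\dagger)^tf'$ by uniqueness. So the kernel has dimension $\pol((G^\dagger_-)^t;\sigma_0)=\pol(G_-^\dagger;\sigma_0)$. Now apply Proposition~\ref{prop:cap-mult}.
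\end{proof}

\section{Poisson operators}\label{sec:Poisson}

The distributions $(\mu\pm\imath0)^z$ are unsuitable when $z$ is an integer, so we normalize by the symbol instead. Let $\chi_0\in\CI(\RR)$ vanish for $\tau\leq1$ and equal $1$ for $\tau\geq2$. Put
$$
\Phi_\alpha^\pm(t)=e^{\pm\imath\pi\alpha/2}\int_0^\infty e^{\pm\imath t\tau}\tau^{-\alpha-1}\chi_0(\tau)\,d\tau .
$$
These are entire in $\alpha$. With $\equiv$ denoting equality modulo smooth functions,
\begin{equation}\label{eq:Phi}
\begin{gathered}
\pa_t\Phi^\pm_\alpha=-\Phi^\pm_{\alpha-1},\qquad t\,\Phi^\pm_{\alpha-1}\equiv-\alpha\Phi^\pm_\alpha,\\
\Phi_\alpha^\pm\equiv\Gamma(-\alpha)(t\pm\imath0)^\alpha\quad(\alpha\neq0,1,2,\dots),\\
\Phi_k^\pm\equiv c_k\,t^k\log(t\pm\imath0),\quad c_k=\frac{(-1)^{k+1}}{k!}\quad(k=0,1,2,\dots).
\end{gathered}
\end{equation}
Let $\cA_\sigma$ be the space of distributions $u$ on $\tX$ such that $u$ is smooth off $Y$, $\tP_\sigma u$ is smooth, and $u$ has a conormal expansion
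$$
u\sim\sum_\pm\sum_{j\geq0}a_j^\pm(y)\Phi^\pm_{z+j}(\mu)
$$
at $Y$. We call $(a_0^+,a_0^-)$ the \emph{symbols} of $u$. Their restrictions to $Y_\pm$ lie in $\cB_\pm=\CI(Y_\pm)^2$. By \eqref{eq:collar} and \eqref{eq:Phi}, the leading term of $\tP_\sigma(a_j\Phi^\pm_{z+j})$ is $-4ja_j\Phi^\pm_{z+j-1}$. So for every $\sigma$, an element of $\cA_\sigma$ with vanishing symbols is smooth.

Next we define the canonical relations. Near $Y$, the conformal metric $\mu g$ of $X_0$ is $\hat g=-dx^2+h(-x^2)$. Each null bicharacteristic therefore has a limit over $Y_+$ and one over $Y_-$. Restricting these limits to $TY_\pm$ gives maps $\pi_\pm:\Sigma\to T^*Y_\pm\setminus0$, where $\Sigma\subset T^*X_0\setminus0$ is the characteristic set. Let $\Sigma^\pm$ be the half of $\Sigma$ on which the $d\mu$ component has sign $\pm$ near $Y_+$. That component has sign $\mp$ near $Y_-$, and $\Sigma^-=-\Sigma^+$. We define $\kappa^\pm$ by $\kappa^\pm\circ\pi_+=\pi_-$ on $\Sigma^\pm$, and set
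$$
C_+^\pm=\{(\varrho,\pi_+\varrho):\varrho\in\Sigma^\pm\},\qquad C_-^\pm=\{(\varrho,\pi_-\varrho):\varrho\in\Sigma^\mp\}.
$$
Over a Cauchy surface, each of these relations induces a canonical graph.

\begin{prop}\label{prop:Hadamard}
Let $\bullet\in\{+,-\}$. For small $\ep>0$ there are entire families $\cE^\pm_\bullet(\sigma):\CI(Y_\bullet)\to\dist(\tX)$, supported in the collar $|\mu|<3\ep$ of $Y_\bullet$, with the following properties.
\begin{enumerate}
\item We have $\cE^\pm_\bullet a\in\cA_\sigma$. The symbols of $\cE^+_\bullet a$ are $(a,0)$, and those of $\cE^-_\bullet a$ are $(0,a)$.
\item The Schwartz kernel of $\tP_\sigma\cE^\pm_\bullet$ is smooth over $\mu>-2\ep$, and is entire in $\sigma$ as a smooth kernel there. The transpose of $\cE_\bullet^\pm$ maps $\CI(\tX)$ to $\CI(Y_\bullet)$.
\item Over $X_0$, $\cE^\pm_\bullet$ is a Fourier integral operator associated with $C^\pm_\bullet$. Its restriction to $\{\mu=-\ep\}$ has order $-z-1/2$. Its principal symbol at $(\varrho,(y',\eta))$ is that of the scalar case with $\sigma=0$, multiplied by
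\begin{equation}\label{eq:E-symbol}
e^{\pm\imath\pi z/2}\big(2x/|\eta|\big)^z\,\Pi,
\end{equation}
where $\Pi$ is parallel transport along the null geodesic from $y'$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $\hat g$ as a smooth Lorentzian metric on the double $(-\delta,\delta)_x\times Y_\bullet$. The reflection $x\mapsto-x$ is an isometry. Pulled back by $\mu=-x^2$, the operator $\tP_\sigma$ acts on smooth even sections, since $x^{-1}\pa_x$ does.

\emph{The phase.} For $y'\in Y_\bullet$ and small tangent vectors $\xi$ at the vertex $(0,y')$, put $\phi(\exp\xi,y')=\hat g(\xi,\xi)$. This function is smooth and even in $x$. By Whitney's theorem on even functions, it is a smooth function of $(\mu,y,y')$ for $\mu\leq0$. By the Gauss lemma,
$$
\hat g^{-1}(d\phi,d\phi)=4\phi,\qquad \operatorname{grad}\phi=2\sV,
$$
where $\sV$ is the radial vector field of the normal coordinates $\xi$. The $x$-lines are geodesics orthogonal to $Y$, so $\phi-\mu$ vanishes to second order at $y=y'$. At $\mu=0$, $\phi$ is the squared distance of $h(0)$, because $Y$ is totally geodesic.

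Extend $\phi-\mu$ to $\mu>0$ by Seeley's linear extension operator in $\mu$. This preserves the second order vanishing. After shrinking the neighborhood of the vertices, we have
\begin{equation}\label{eq:phi}
\pa_\mu\phi>0,\qquad \phi\geq\mu+\tfrac12\operatorname{dist}(y,y')^2,
\end{equation}
and the only critical point of $\phi$ in $y'$ is the non-degenerate minimum $y'=y$. In particular, $\{\phi=0\}$ is a smooth hypersurface contained in $\mu\leq0$.

\emph{The amplitude.} Let $A$ be a smooth section of $\operatorname{Hom}(E_{y'},E)$. For $\mu\leq0$, the chain rule gives
$$
\tP_\sigma\big(Af(\phi)\big)=4\phi Af''(\phi)+(4\nabla_\sV+\mathsf b)A\,f'(\phi)+(\tP_\sigma A)f(\phi).
$$
Here the scalar function $\mathsf b$ is $\tP_\sigma\phi-\phi\,\tP_\sigma1$, computed in the scalar case. By \eqref{eq:collar}, it equals $4(1-z)+2\nu$ at the vertex. Put $\mathsf b'=\mathsf b-4(1-z)-2\nu$ and $\alpha=z-\nu/2$. Then \eqref{eq:Phi} gives, over $\mu\leq0$,
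$$
\tP_\sigma\big(A\Phi^\pm_{\alpha+j}(\phi)\big)\equiv-(4\nabla_\sV+4j+\mathsf b')A\;\Phi^\pm_{\alpha+j-1}(\phi)+(\tP_\sigma A)\Phi^\pm_{\alpha+j}(\phi).
$$
We therefore need $(4\nabla_\sV+4j+\mathsf b')A_j=\tP_\sigma A_{j-1}$ for $j\geq0$, with $A_{-1}=0$. In normal coordinates on the double, with $\Pi$ denoting radial parallel transport, the solutions are
\begin{gather*}
A_0(\xi)=\exp\Big(-\frac14\int_0^1\mathsf b'(t\xi)\,\frac{dt}t\Big)\Pi,\\
A_j(\xi)=\frac14A_0(\xi)\int_0^1t^{j-1}\big(A_0^{-1}\tP_\sigma A_{j-1}\big)(t\xi)\,dt,\qquad j\geq1 .
\end{gather*}
Since $\mathsf b'$ vanishes at the vertex, these are smooth, even in $x$, and entire in $z$. We regard them as smooth functions of $\mu\leq0$ and extend them by Seeley's operator. The eikonal and transport equations then hold up to errors which vanish for $\mu\leq0$. By \eqref{eq:phi}, these errors vanish to infinite order on $\{\phi=0\}$. They therefore contribute only smooth terms.

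\emph{The operator.} We let $\cE^\pm_\bullet$ have the kernel
$$
\pi^{-\nu/2}\vartheta_1(y,y')\vartheta_2(\mu)\sum_{j\geq0}A_j\Phi^\pm_{\alpha+j}(\phi).
$$
Here $\vartheta_1$ is a cutoff equal to $1$ near the diagonal. The cutoff $\vartheta_2$ equals $1$ for $|\mu|\leq2\ep$ and is supported in $|\mu|<3\ep$. We take $\ep$ so small that $\phi>0$ on $\supp d\vartheta_1$ for $|\mu|\leq3\ep$. In the $j$th term we replace $\chi_0(\tau)$ by $\chi_0(\tau/R_j)$. We let $R_j\to\infty$ so fast that the sum converges as a symbol, using bounds for the $j$th term on $|z|\leq j$. The sum is then entire.

The first assertion in (ii) follows from the transport equations and the positivity of $\phi$ for $\mu>0$. The second holds because $\pa_\mu\phi\neq0$. For (i), apply stationary phase in $y'$. The critical value is $\mu$, and at $\mu=0$ the Hessian is $2h(0)$ and $A_0=\Id$ at the critical point. This gives a classical conormal distribution. The stationary phase factor $(\pi/\tau)^{\nu/2}e^{\pm\imath\pi\nu/4}$ makes its leading term exactly $a\Phi_z^\pm(\mu)$.

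For (iii), let $\Gamma(t)=\exp(t\xi)$ be a null geodesic. At $(\Gamma(1),y')$, the differential of $\phi$ in the first factor is $2\hat g(\Gamma'(1),\cdot)$. The differential $-d_{y'}\phi$ is the restriction of $2\hat g(\Gamma'(0),\cdot)$ to $TY$. Since $\pa_\mu\phi>0$, the phase $\pm\tau\phi$ parametrizes $C^\pm_\bullet$. The amplitude has order $\nu/2-z-1$, and there is one fibre variable. On the $2\nu$-dimensional manifold $\{\mu=-\ep\}\times Y_\bullet$ this gives the order $-z-1/2$.

Finally, $\mathsf b'=\mathsf b'|_{z=0}+4z(1-\pa_\mu\phi)$ and $\sV x=x\,\pa_\mu\phi$. Hence $t\pa_t\log(x/t)=\pa_\mu\phi-1$ along $\Gamma$. Let $\xi_x>0$ be the $x$-component of $\xi$. The formula for $A_0$ shows that $A_0$ is $(x/\xi_x)^z\Pi$ times its value in the scalar case with $z=0$. As $|\eta|=\tau|d_{y'}\phi|=2\tau\xi_x$, we obtain \eqref{eq:E-symbol}.
\end{proof}

For $a=(a^+,a^-)\in\cB_\bullet$ we write $\cE_\bullet a=\cE_\bullet^+a^++\cE_\bullet^-a^-$. Then for every $\sigma$,
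\begin{equation}\label{eq:A-split}
\cA_\sigma=\CI(\tX)\oplus\cE_+\cB_+\oplus\cE_-\cB_-.
\end{equation}
The space $\cA_\sigma^\dagger$ is defined in the same way, with $-z$ in place of $z$. The following pairing formula is a version of those in \cite{MZ,VW}.

\begin{lemma}\label{lemma:pairing}
Let $\sigma\in\Cx$, and let $u\in\cA_\sigma$ and $w\in\cA_\sigma^\dagger$ have symbols $a$ and $b$ on $Y$. Then
$$
\langle\tP_\sigma u,w\rangle-\langle u,\tP_\sigma^\dagger w\rangle=\omega_\sigma(a,b):=8\pi\imath\big(e^{\pi\sigma}\langle a^-,b^+\rangle-e^{-\pi\sigma}\langle a^+,b^-\rangle\big).
$$
\end{lemma}

\begin{proof}
Neither side changes if smooth sections are added to $u$ and $w$, so we may assume that both are supported in the collar. We absorb $dh(\mu)/dh(0)$ into $w$, which does not change $b$. Let $J_\delta=\psi(\delta D_\mu)$ be a compactly supported mollifier in $\mu$, so that $\psi(0)=1$. The left side is
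$$
\lim_{\delta\to0}\langle[J_\delta,\tP_\sigma]u,w\rangle.
$$

The distributions $u$ and $w$ are smooth in $y$ with values in Sobolev spaces in $\mu$, of any orders below $1/2+\re z$ and $1/2-\re z$ respectively. In \eqref{eq:collar}, the term $4(1-z)\pa_\mu$ commutes with $J_\delta$. By Friedrichs' lemma, the commutators with the terms after it are bounded of order zero in $\mu$ and tend to zero strongly. So they do not contribute.

There remains $[J_\delta,4\mu\pa_\mu^2]$, which is the Fourier multiplier $4\imath\delta\tau^2\psi'(\delta\tau)$. This is $O(|\tau|)$ uniformly in $\delta$ and tends to zero pointwise. So only the leading terms of $u$ and $w$ contribute. By Plancherel's formula, the pair $\Phi_z^\pm,\Phi^\mp_{-z}$ gives
$$
8\pi\imath\,e^{\pm\imath\pi z}\lim_{\delta\to0}\int_{\pm\tau>0}\delta\psi'(\delta\tau)\chi_0(|\tau|)^2\,d\tau=\mp8\pi\imath\,e^{\mp\pi\sigma},
$$
and the other two pairs give zero.
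\end{proof}

We now correct $\cE_\bullet$ to an exact solution operator on $U_\bullet$ by setting
$$
W_\bullet(\sigma)=\cE_\bullet-G_\bullet\tP_\sigma\cE_\bullet .
$$
Call $\sigma$ \emph{generic} if $z\notin\ZZ$ and neither $\sigma$ nor $-\sigma$ is a pole of $G_+$ or $G_-$. The non-generic points form a discrete set.

Let $\sigma$ be generic. By \eqref{eq:Phi}, the restriction of $W_\bullet a$ to $X_\bullet$ is a null solution of the form \eqref{eq:form-generic}, with $\alpha_0=\Gamma(-z)(a^++a^-)$. Such a solution on $X_\bullet$ is determined by $\alpha_0$, because $\bar G_\bullet$ is regular. The map $\alpha_0\mapsto\beta_0$ is, by definition, $\cS_{X_\bullet}(\sigma)$. By \eqref{eq:flip} its inverse is $\cS_{X_\bullet}(-\sigma)$. On the other side of $Y_\bullet$ the coefficient $\beta_0$ is the same, while $(\mu\pm\imath0)^z=e^{\mp\pi\sigma}|\mu|^z$. So, as in \cite{V-link}, the data at $Y_\bullet$ of $W_\bullet a|_{X_0}$ are
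\begin{equation}\label{eq:W-data}
\Gamma(-z)\begin{bmatrix}\Id&0\\0&\cS_{X_\bullet}(\sigma)\end{bmatrix}\sM_\sigma a.
\end{equation}
By Lemma~\ref{lemma:dS}, $W_\bullet$ thus induces a bijection $\cB_\bullet\to\Sol_\sigma$ for generic $\sigma$.

\begin{prop}\label{prop:structure}
The entire family
$$
\bP_\past(\sigma):\CI(\tX)\oplus\cB_-\to\CI(\tX),\qquad(v,a')\mapsto\tP_\sigma(v+\cE_-a'),
$$
has a two-sided meromorphic inverse, and $\pol(\bP_\past^{-1};\sigma)=m_\past(\sigma)$ for all $\sigma\in\Cx$. If $(v,a')=\bP_\past^{-1}f$, then $G_\past f=v+\cE_-a'$.
\end{prop}

\begin{proof}
Let $\sigma$ be generic, and choose $a'$ so that $W_-a'=G_+f-G_-f$ on $X_0$. Then $G_+f$ on $U_+$ and $G_-f+W_-a'$ on $U_-$ patch together to a solution which is smooth off $Y_-$. This solution is $G_\past f$, which therefore has the form $v+\cE_-a'$. By Lemma~\ref{lemma:pairing},
$$
\omega_\sigma(a',b)=\langle f,\cE_-^\dagger b\rangle-\langle G_\past f,\tP_\sigma^\dagger\cE_-^\dagger b\rangle .
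$$
The kernel of $\tP^\dagger_\sigma\cE_-^\dagger$ is smooth except over a compact subset of $X_0$. There it is a Fourier integral operator, and $G_\past f=G_+f$ is smooth. Together with Proposition~\ref{prop:Hadamard}(ii), this shows that $a'$ extends meromorphically to $\Cx$ with values in $\cB_-$. Since $v=G_\pm(f-\tP_\sigma\cE_-a')$ on $U_\pm$, the section $v$ is also meromorphic with values in $\CI(\tX)$. Uniqueness of $G_\past f$ shows that this inverse is two-sided.

The map $(v,a')\mapsto v+\cE_-a'$ is holomorphic in $\sigma$, and is injective for every $\sigma$. Considering the leading Laurent coefficient, we see that for a holomorphic germ $f$, $\bP_\past^{-1}f$ is holomorphic if and only if $G_\past f$ is. So the multiplicities agree.
\end{proof}

\begin{Def}\label{def:S}
The backward Poisson operator is
$$
\cP(\sigma)=\cE_+-G_\past\tP_\sigma\cE_+.
$$
The scattering matrix $\cS_{\tX}(\sigma):\cB_+\to\cB_-$ maps $a$ to the symbols of $\cP(\sigma)a$ at $Y_-$.
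\end{Def}

By Proposition~\ref{prop:structure}, both families are meromorphic on $\Cx$ with finite rank poles, and are regular wherever $G_\past$ is. At such a point, $\cP a$ is the unique null solution in $\cA_\sigma$ with symbols $a$ at $Y_+$. For $z\notin\ZZ$, the symbols differ from the coefficients of $(\mu\pm\imath0)^z$ by the factor $\Gamma(-z)$, which is the same at both ends. So $\cS_{\tX}$ is the scattering matrix of \cite{V-link}. Its inverse is the forward scattering matrix, defined by exchanging the ends.

\section{The scattering matrix}\label{sec:S}

For generic $\sigma$, the solution $\cP a$ equals $W_+a$ on $U_+$ and $W_-\cS_{\tX}a$ on $U_-$. Comparing the two on $X_0$ by means of \eqref{eq:W-data} gives Vasy's formula \eqref{eq:Vasy}, now for bundles. We next find what replaces it on $\imath\ZZ$.

Let $k\geq0$ be an integer, and suppose that $G_\pm$ is regular at $\imath k$, that is, at $z=-k$. For each $p\in\CI(Y_\pm)$ there is then a unique null solution of $\tP_{\imath k}$ on $X_\pm$ which has the form \eqref{eq:form-integer} and has first datum $p$. For existence, correct a formal solution using $\bar G_\pm$. For uniqueness, note that a solution with $p=0$ is smooth on $\overline{X_\pm}$. We define $N_{k,\pm}p$ to be the second datum $q$ of this solution. By \eqref{eq:flip}, the relation $q=N_{k,\pm}p$ also holds for the solutions with $z=k$.

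\begin{thm}\label{thm:integer}
Suppose that $\sigma=\mp\imath k$ is not a pole of $G_\past$. Then $N_{k,+}$ and $N_{k,-}$ are defined. If $\sigma=-\imath k$, then $L_{k,+}$ is invertible and \eqref{eq:int-lower} holds. If $\sigma=\imath k$, then $L_{k,-}$ is invertible and \eqref{eq:int-upper} holds.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:mult}, $G_+$ is regular at $\sigma$ and $G_-$ is regular at $-\sigma$. If $u$ is a smooth null solution of $\tP_{\imath k}$ on $U_\pm$, then $\mu^ku$ is one of $\tP_{-\imath k}$. So regularity of $G_\pm$ at $-\imath k$ implies regularity at $\imath k$, and both operators $N_{k,\pm}$ are defined. The invertibility statements follow from Proposition~\ref{prop:cap-mult}, as $L_k$ has index zero.

Let $u\in\cA_\sigma$ be a null solution, and work at one end, where $u$ has symbols $(a^+,a^-)$. By \eqref{eq:Phi}, the restrictions of $u$ to the cap and to $X_0$ have the form \eqref{eq:form-integer}, with the same datum $p$. On the cap the second datum is $N_kp$. Let $q$ be the second datum on $X_0$, and let $\ell_0^\pm$ be the leading coefficient of $\log(\mu\pm\imath0)$ in $u$. Since $\log(\mu\pm\imath0)=\log|\mu|\pm\imath\pi$ for $\mu<0$,
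$$
q=N_kp+\imath\pi(\ell_0^+-\ell_0^-).
$$

If $z=k\geq0$, then $\ell_0^\pm=c_ka^\pm$ and $\ell_0^++\ell_0^-=L_kp$. Hence
$$
\begin{bmatrix}L_k&0\\-N_k&\Id\end{bmatrix}\begin{bmatrix}p\\q\end{bmatrix}=c_k\,\sM\begin{bmatrix}a^+\\a^-\end{bmatrix}.
$$

If $z=-k<0$, then $p=(k-1)!\,(a^++a^-)$. Each of the two distributions $\cE_\bullet^\pm a^\pm$ is a null solution modulo $\CI$. By \eqref{eq:flip}, $\mu^k\cE_\bullet^\pm a^\pm$ is a null solution of $\tP_{-\imath k}$ in $\mu>0$ modulo $\mu^k\CI$. The relation $\ell_0=L_kb_0$ involves only the powers of $\mu$ below $\mu^k$ in the equation, so $\ell_0^\pm=(k-1)!\,L_ka^\pm$. Hence
$$
\begin{bmatrix}p\\q\end{bmatrix}=(k-1)!\begin{bmatrix}\Id&0\\N_k&L_k\end{bmatrix}\sM\begin{bmatrix}a^+\\a^-\end{bmatrix}.
$$

Apply these identities to $u=\cP a$ at both ends, whose data $(p,q)$ are related by $\cS_{X_0}(\sigma)$. This gives \eqref{eq:int-lower} and \eqref{eq:int-upper}; for $k=0$ the two formulas coincide.
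\end{proof}

We now prove the Fourier integral property directly, without using the product formulas. We identify sections with half-density valued sections by means of $|dh(0)|^{1/2}$.

\begin{thm}\label{thm:FIO}
The decomposition in Theorem~\ref{thm:main}(ii) holds. If $\kappa^\pm(y_+,\eta_+)=(y_-,\eta_-)$, the principal symbol of $F^\pm(\sigma)$ at this point of the graph is
\begin{equation}\label{eq:symbol}
e^{\mp\pi\sigma}\Big(\frac{|\eta_-|}{|\eta_+|}\Big)^{\imath\sigma}\,\mathsf s^\pm\,\Pi .
\end{equation}
Here $\Pi$ is parallel transport along the corresponding null geodesic from $y_+$ to $y_-$. The factor $\mathsf s^\pm$ has modulus one and is independent of $\sigma$, $E$, $\nabla$ and $V$.
\end{thm}

\begin{proof}
For $u\in\Sol_\sigma$ and $w\in\Sol_\sigma^\dagger$, define the Wronskian
$$
\Wr(u,w)=\langle[\tP_\sigma,\chi]u,w\rangle,
$$
with $\chi$ as in \eqref{eq:Gpast}. By Green's formula it does not depend on $\chi$. It can also be written as the integral over a Cauchy surface of a first order expression in $u$ and $w$, whose leading part is scalar and independent of $\sigma$, $\nabla$ and $V$.

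Choose $\chi'\in\CI_c(U_-)$ equal to $1$ near $\supp(1-\chi)$. Applying Lemma~\ref{lemma:pairing} to $(1-\chi)\cP a$ and $\chi'W_-^\dagger b$ gives the identity of meromorphic functions
\begin{equation}\label{eq:Wronskian}
\omega_\sigma(\cS_{\tX}a,b)=-\Wr(W_+a,W_-^\dagger b).
\end{equation}

Let $\hat W_\bullet^\pm a\in\Sol_\sigma$ have the same Cauchy data as $\cE_\bullet^\pm a$ on the surface $\{\mu=-\ep\}$ near $Y_\bullet$. This family is entire and is constructed from $X_0$ alone. By Propositions~\ref{prop:cap} and \ref{prop:Hadamard}(ii), the kernel of $G_\bullet\tP_\sigma\cE_\bullet^\pm$ is smooth over $\Omega_\bullet$. Hence, over $X_0$, the operator $W_\bullet$ differs from $(a^+,a^-)\mapsto\hat W_\bullet^+a^++\hat W_\bullet^-a^-$ by a meromorphic family with smooth kernels.

The solution operator of the Cauchy problem is a sum of two Fourier integral operators, associated with the flows in $\Sigma^+$ and $\Sigma^-$ \cite[Section~5.1]{Du}. The construction is the same for systems with scalar principal symbol, for which the transport equations are linear systems. Thus $\hat W_\bullet^\pm$ is a sum of two Fourier integral operators, one of which is associated with $C_\bullet^\pm$. The other is smoothing near $\{\mu=-\ep\}$, where $\hat W^\pm_\bullet-\cE^\pm_\bullet$ has a smooth kernel. By propagation of singularities it is smoothing everywhere.

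So $\hat W_\bullet^\pm$ is a Fourier integral operator associated with $C^\pm_\bullet$. Its restriction to a Cauchy surface has order $-z-1/2$ and is associated with a canonical graph. Moreover, $x^{\nu/2-z}\hat W_\bullet^\pm$ is annihilated by $P_\sigma$. The transport equation of $P_\sigma$ is the scalar one coupled to $\nabla$, and does not involve $\sigma$ or $V$. Hence \eqref{eq:E-symbol} holds for $\hat W_\bullet^\pm$ over all of $X_0$. All these constructions are locally uniform in $\sigma$. The same statements hold for the transposed family, with $-z$ in place of $z$.

We now insert the operators $\hat W$ in \eqref{eq:Wronskian}. The remainders contribute meromorphic smoothing operators. Consider first the terms $\Wr(\hat W_+^\pm a,\hat W_-^{\dagger,\mp}b)$. Both canonical relations lie over $\Sigma^\pm$, which is disjoint from $-\Sigma^\pm$. So these terms define entire families of smoothing operators. The two remaining terms define $F^\pm$, through
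$$
\pm8\pi\imath\,e^{\pm\pi\sigma}\langle F^\pm a,b\rangle=-\Wr(\hat W_+^\pm a,\hat W_-^{\dagger,\pm}b).
$$
By the form of $\omega_\sigma$, this gives the antidiagonal decomposition. The families $F^\pm$ are entire, so the poles of $K$ are those of $\cS_{\tX}$ and have finite rank.

Evaluate the last Wronskian on a Cauchy surface. This expresses $F^\pm$ as a sum of compositions of Fourier integral operators associated with canonical graphs. The composite graph is that of $\kappa^\pm$, and the order is
$$
(-z-1/2)+(z-1/2)+1=0.
$$
The product of \eqref{eq:E-symbol} and its counterpart for $\hat W_-^{\dagger,\pm}$ is $(|\eta_-|/|\eta_+|)^z\,\Pi$. This proves \eqref{eq:symbol}, with $\mathsf s^\pm$ the symbol of $F^\pm(0)$ in the scalar case.

It remains to show that $|\mathsf s^\pm|=1$, which also gives ellipticity for every $\sigma$. Take the scalar case with $\sigma$ real and generic. Let $u=\cP a$ and $a'=\cS_{\tX}a$. Since $\overline{\Phi_z^\pm}=\Phi^\mp_{-z}$, the conjugate $\bar u$ is a null solution in $\cA_\sigma^\dagger$, whose symbols are conjugated and interchanged. Lemma~\ref{lemma:pairing} gives
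$$
e^{-\pi\sigma}\big(\|a^+\|^2+\|a'^+\|^2\big)=e^{\pi\sigma}\big(\|a^-\|^2+\|a'^-\|^2\big).
$$
Taking $a^\mp=0$, we find that $e^{\pm2\pi\sigma}(F^\pm)^*F^\pm-\Id$ is smoothing. So $|\mathsf s^\pm|=1$.
\end{proof}

\begin{rem}
Theorems~\ref{thm:integer} and \ref{thm:FIO} show that at a regular integer point the de Sitter scattering matrix, renormalized by the triangular matrices in \eqref{eq:int-lower} or \eqref{eq:int-upper}, is an elliptic Fourier integral operator of order $0$. These are the logarithmic cases excluded from the Fourier integral theorem of \cite{V-dS}.
\end{rem}

Finally, we determine the poles of $\cS_{\tX}$. Let $\cH=\CI(\tX)\oplus\cB_+\oplus\cB_-$, which by \eqref{eq:A-split} parametrizes $\cA_\sigma$. Put
$$
\bP_\sigma(v,a,a')=\tP_\sigma(v+\cE_+a+\cE_-a').
$$
Fix $\sigma_0$, and let
$$
\mathcal Q=\cO(\CI(\tX))/\bP\,\cO(\cH).
$$
Let $\cZ$ be the space of principal parts of the meromorphic germs $(v,a,a')$ which are annihilated by $\bP$ and have $a$ and $a'$ holomorphic. Both definitions are symmetric in the two ends.

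\begin{thm}\label{thm:S-poles}
Theorem~\ref{thm:main}(iv) holds with $c(\sigma_0)=\dim\mathcal Q+\dim\cZ$. In particular, if $\sigma_0$ is not a pole of $G_\future$, then $\pol(\cS_{\tX};\sigma_0)=m_\past(\sigma_0)$.
\end{thm}

\begin{proof}
Let $\mathcal Q_\past$ be the quotient \eqref{eq:coker} for the family $\bP_\past$. By Proposition~\ref{prop:structure} it has dimension $m_\past(\sigma_0)$. The map
$$
\cO(\cB_+)\to\mathcal Q_\past,\qquad a\mapsto[\tP\cE_+a],
$$
has cokernel $\mathcal Q$, so its image has dimension $m_\past(\sigma_0)-\dim\mathcal Q$. Under $\bP_\past^{-1}$, this image is identified with the space of principal parts of the solutions $(v,a,\cS_{\tX}a)$ with $a$ holomorphic. Taking the last component maps that space onto the principal parts of $\cS_{\tX}$, with kernel $\cZ$. This proves the formula for $\cS_{\tX}$. The one for $\cS_{\tX}^{-1}$ follows by exchanging the ends, and it shows that $c(\sigma_0)\leq m_\future(\sigma_0)$.

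Suppose that $w\neq0$ is smooth and $\tP^\dagger_{\sigma_0}w=0$. Then $f\mapsto\langle f(\sigma_0),w\rangle$ is a non-zero functional on $\mathcal Q$, so $c(\sigma_0)>0$.

Suppose that $v_0\neq0$ is smooth and $\tP_{\sigma_0}v_0=0$. If $\mathcal Q=0$, the holomorphic germ $(\sigma-\sigma_0)^{-1}\tP_\sigma v_0$ equals $\bP H$ for some $H\in\cO(\cH)$. Then $((\sigma-\sigma_0)^{-1}v_0,0,0)-H$ defines a non-zero element of $\cZ$. Again $c(\sigma_0)>0$.

Conversely, the most singular coefficient of a non-zero element of $\cZ$ is a smooth null solution of $\tP_{\sigma_0}$. So suppose that $\mathcal Q\neq0$. Multiplication by $\sigma-\sigma_0$ is nilpotent on $\mathcal Q$, so there is a non-zero linear functional on $\mathcal Q$ which vanishes on $(\sigma-\sigma_0)\mathcal Q$. It has the form $f\mapsto w(f(\sigma_0))$, where $w$ is a linear functional on $\CI(\tX)$ annihilating the range of $\tP_{\sigma_0}$.

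Since $\mathcal Q$ is a quotient of $\mathcal Q_\past$, for constant $f$ the number $w(f)$ is a linear function of the principal part of $G_\past f$. These principal parts form a finite-dimensional space. Hence
$$
w=\sum_{j\geq1}(G_{\past,-j})^t\varphi_j
$$
is a finite sum, where the $G_{\past,-j}$ are the polar coefficients and the $\varphi_j$ are smooth. Now $G_\past^t=G_\future^\dagger$, because integration by parts is valid for distributions with disjoint singular supports. Thus $w$ is a distribution which is smooth off $Y_+$. By symmetry it is also smooth off $Y_-$. So $w$ is a non-zero smooth null solution of $\tP^\dagger_{\sigma_0}$.
\end{proof}

\end{document}
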